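\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{dfn}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}

\title{The sharp dimension threshold for area types in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The area type of $k+1$ points in the plane lists the signed areas of the parallelograms spanned by pairs of the points. McDonald proved that a compact set of Hausdorff dimension greater than $2-\frac1{2k}$ determines a positive measure set of area types. For every $k\ge3$ we lower this threshold to $2-\frac1k$ and show that this value is optimal. For $k=2$ we place the threshold between $\frac32$ and $\frac{34}{21}$. For $k=1$ we construct a set of dimension $\frac54$ that spans a null set of areas, so the analogue of Falconer's conjecture fails for areas.
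\end{abstract}

\section{Introduction}

Falconer \cite{Falconer} asked how large the Hausdorff dimension of a compact set $E\subset\R^d$ must be for its distances to form a set of positive Lebesgue measure. He conjectured that any dimension above $d/2$ suffices. In the plane, his threshold $3/2$ was lowered to $4/3$ by Wolff \cite{Wolff} and to $5/4$ by Guth, Iosevich, Ou and Wang \cite{GIOW}. A proof of the full conjecture was released in 2026 \cite{OpenAI}; see also \cite{ILLLR}. We will not use it.

Less is known about configurations of three or more points. Greenleaf, Iosevich, Liu and Palsson \cite{GILP} reduced the study of congruence classes to an integral over the group of rigid motions. They obtained the threshold $8/5$ for planar triangles, where an example of Erdo\u{g}an and Iosevich (see \cite{GI}) shows that $3/2$ is necessary. The method was extended to over-determined configurations in \cite{CIMP} and to other groups in \cite{Liu}. McDonald \cite{McDonald} applied it to the following invariant of $\mathrm{SL}_2(\R)$. Write $x\wedge y=x_1y_2-x_2y_1$.

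\begin{dfn}
The \textbf{area type} of $x=(x^1,\dots,x^{k+1})\in(\R^2)^{k+1}$ is $(x^i\wedge x^j)_{i<j}$. For $E\subset\R^2$, the set of area types of elements of $E^{k+1}$ is denoted $\mathcal A_k(E)$.
\end{dfn}

If $t=x^1\wedge x^2\ne0$, there is a unique $g\in\mathrm{SL}_2(\R)$ with $x^1=ge_1$ and $x^2=tge_2$. Put
\[
A(x)=(t,g^{-1}x^3,\dots,g^{-1}x^{k+1})\in\R^{2k-1}.
\]
Since $g^{-1}x^j=(t^{-1}x^j\wedge x^2,\ x^1\wedge x^j)$, the vector $A(x)$ and the area type determine each other smoothly. As in \cite{McDonald}, $\mathcal L_{2k-1}(\mathcal A_k(E))$ means the Lebesgue measure of the set of all $A(x)$ with $x\in E^{k+1}$ and $t\neq0$.

Let $s_k$ be the least number such that this measure is positive for every compact $E$ with $\dim E>s_k$. McDonald proved that
\[
2-\frac4{2k+1}\le s_k\le2-\frac1{2k},
\]
and conjectured that $s_k\le2-\frac1{k+1}$. For $k=1$ the upper bound is the dot product threshold $3/2$ of \cite{EHI,EIT}, and a line through the origin gives $s_1\ge1$. Galo and McDonald \cite{GM} extended the theorem to higher dimensions, with the same threshold in the plane. Other vectors of areas are studied in \cite{BFOPR}. To our knowledge, the bounds above have not been improved. Our main result is the following.

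\begin{thm}\label{main}
Let $E\subset\R^2$ be compact. Suppose that $k\ge3$ and $\dim E>2-\frac1k$, or that $k=2$ and $\dim E>\frac{34}{21}$. Then $\mathcal L_{2k-1}(\mathcal A_k(E))>0$.
\end{thm}

This proves McDonald's conjecture in all the cases $k\ge2$ where it was open. For $k\ge3$ the theorem is best possible, and it fails at the endpoint.

\begin{thm}[Sharpness]\label{sharp}
For each $k\ge2$ there is a compact $E\subset\R^2$ with $\dim E=2-\frac1k$ and $\mathcal L_{2k-1}(\mathcal A_k(E))=0$. There is also a compact $E\subset\R^2$ with $\dim E=\frac54$ and $\mathcal L_1(\mathcal A_1(E))=0$.
\end{thm}

Altogether,
\[
s_k=2-\frac1k\quad(k\ge3),\qquad \frac32\le s_2\le\frac{34}{21},\qquad\frac54\le s_1\le\frac32 .
\]
We have not determined $s_2$, which we expect to be $3/2$, and we do not improve the upper bound for $s_1$. The bound $s_1\ge5/4$ shows that the formula $2-\frac1k$ is false at $k=1$, where it would give Falconer's exponent. Iosevich and Senger \cite{IS} had shown that the incidence estimate behind the dot product threshold is sharp. Our example concerns the conclusion itself.

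\section{The group action viewpoint}

Let $G=\mathrm{SL}_2(\R)$. We normalize Haar measure so that
\begin{equation}\label{haar}
dx\,dx'=|t|\,dt\,dg\qquad\text{when }(x,x')=(ge_1,tge_2).
\end{equation}
For bounded, compactly supported functions $f,h$ on $\R^2$, set
\[
F[f,h](g)=\int f(gx)\overline{h(x)}\,dx .
\]
The first lemma is a form of the reduction used in \cite{GILP,McDonald}.

\begin{lem}\label{reduction}
Let $\mu\ge0$ be continuous and compactly supported, and let $c>0$. The image of $\prod_i\mu(x^i)\,dx$ under $A$ has a density $\nu(t,z)$ satisfying
\[
\iint_{|t|>c}\nu(t,z)^2\,\frac{dt\,dz}{|t|}\le\int_KF[\mu,\mu](g)^{k+1}\,dg .
\]
Here $K=K^{-1}\subset G$ is a compact set depending only on $c$ and on a ball containing the support of $\mu$.
\end{lem}

\begin{proof}
By \eqref{haar}, $\nu(t,z)=|t|\int\mu(ge_1)\mu(tge_2)\prod_{j\ge3}\mu(gz^j)\,dg$. Expand the square and write the second group variable as $g'g$. The left side becomes
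\[
\int_G\int_{|x^1\wedge x^2|>c}\prod_i\mu(g'x^i)\mu(x^i)\,dx\,dg' .
\]
The integrand vanishes unless $g'x^1$ and $g'x^2$ are bounded, which confines $g'$ to a compact set. Now drop the restriction on $x$.
\end{proof}

Our new input comes from harmonic analysis on $G$. Let $H,X,Y$ be the basis of the Lie algebra that acts on the plane by $x_1\partial_1-x_2\partial_2$, $x_1\partial_2$ and $x_2\partial_1$. The Casimir element is $\Omega=-H^2-2(XY+YX)$. For $\kappa\in\R$, the principal series representation $\pi^\pm_\kappa$ acts on even (respectively odd) functions $v$ on $\R^2\setminus\{0\}$ that are positively homogeneous of degree $-1+i\kappa$, by
\[
\pi(g)v(z)=v(g^{-1}z),\qquad\|v\|^2=\int_\R|v(y,1)|^2\,dy .
\]
Write $\pi(B)=\int B(g)\pi(g)\,dg$. We use the following classical facts \cite{Knapp}.

\begin{thm}[Plancherel theorem for $G$]\label{plancherel}
There is a positive measure $d\pi$, carried by the principal and discrete series, such that $\|B\|_2^2=\int\|\pi(B)\|_{HS}^2\,d\pi$ for all $B\in L^1(G)\cap L^2(G)$. The representations $\pi^\pm_\kappa$ and $\pi^\pm_{-\kappa}$ are equivalent. On each of these representations $\Omega$ acts by a scalar $\Omega_\pi$, which equals $1+\kappa^2$ on $\pi_\kappa^\pm$ and is at most $0$ on the discrete series.
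\end{thm}

Given two functions $h_0,h_1$ on the plane, define
\begin{equation}\label{rho}
B_t(g)=h_0(ge_1)h_1(tge_2),\qquad\varrho(\pi)=\int\|\pi(B_t)\|_{\mathrm{op}}^2\,|t|\,dt .
\end{equation}

\begin{lem}\label{product}
Suppose that $0<c\le x\wedge x'\le C$ on the support of $h_0(x)h_1(x')$. Then
\[
\big\|F[f_0,h_0]\,F[f_1,h_1]\big\|_{L^2(G)}^2\le\sup_\pi\varrho(\pi)\iint_{|x\wedge x'|\le C}|f_0(x)f_1(x')|^2\,dx\,dx',
\]
where $\pi$ runs over the principal and discrete series.
\end{lem}

\begin{proof}
Let $\Psi$ be the product on the left, and let $D_t(g)=f_0(ge_1)f_1(tge_2)$. By \eqref{haar},
\[
\Psi(g)=\int_c^C\!\!\int D_t(gg')\overline{B_t(g')}\,dg'\,t\,dt,\qquad\text{so}\qquad\pi(\Psi)=\int_c^C\pi(D_t)\pi(B_t)^*\,t\,dt .
\]
Cauchy--Schwarz gives $\|\pi(\Psi)\|_{HS}^2\le\varrho(\pi)\int_c^C\|\pi(D_t)\|_{HS}^2\,t\,dt$. Integrate in $\pi$ and apply Theorem \ref{plancherel} to both sides.
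\end{proof}

\section{Proofs}

\subsection{Initial reductions and outline of proof}

Fix $s\in(\frac32,2)$ and put $\eta=2-s$. On the right half plane we use the coordinates $x=e^u(1,\theta)$. Then $dx=e^{2u}du\,d\theta$ and
\begin{equation}\label{coords}
x\wedge x'=e^{u+u'}(\theta'-\theta),\qquad X=\partial_\theta,\qquad H=\partial_u-2\theta\partial_\theta,\qquad Y=\theta\partial_u-\theta^2\partial_\theta .
\end{equation}
Balls, rectangles, convolutions and Fourier transforms will refer to $(u,\theta)$. Let $Q_0=[-1,1]\times[2,3]$ and $Q=[-2,2]\times[1,4]$. Fix a smooth cutoff $\chi$ that equals $1$ on $Q_0$ and is supported in $Q$.

Let $\mu\ge0$ be a smooth function supported in $Q_0$ such that $\int_{B(x,r)}\mu\lesssim r^s$ for all balls. We will prove that for each compact $K=K^{-1}$,
\begin{equation}\label{goal}
\|F[\mu,\mu]\|_{L^{k+1}(K)}\lesssim1\qquad\text{if }k\ge3,\ \eta<\tfrac1k,\quad\text{or if }k=2,\ \tfrac13\le\eta<\tfrac8{21}.
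\end{equation}
The constant depends on $\mu$ only through the constant in the ball condition.

This implies Theorem \ref{main}. Indeed, choose $s<\dim E$ in the range of \eqref{goal}. Frostman's lemma gives a nonzero measure $\mu_0$ on $E$ with $\mu_0(B(x,r))\lesssim r^s$. An invertible linear map multiplies all areas by a constant, so after applying one and restricting $\mu_0$, we may assume that $\mu_0$ is supported in the interior of $Q_0$. Lines have $\mu_0$-measure zero, so for small $c$ the image of $\mu_0^{k+1}$ under $A$ gives positive mass to $\{|t|>c\}$. Apply Lemma \ref{reduction} and \eqref{goal} to mollifications of $\mu_0$ and pass to the weak limit. The image then has an $L^2$ density on $\{|t|>c\}$, and the theorem follows.

For $R\ge1$, call a function $f$ \emph{admissible} if it is supported in $Q$, $|f|\lesssim R^\eta$, and $\int_{B(x,r)}|f|\lesssim r^s$ for all balls. Such a function satisfies $\|f\|_1\lesssim1$ and $\|f\|_2^2\lesssim R^\eta$. Covering a rectangle by squares gives
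\begin{equation}\label{rect}
\int_P|f|\lesssim ab^{1-\eta}\qquad\text{for every $a\times b$ rectangle $P$ with }b\lesssim a .
\end{equation}
The same bound holds for $\mu$. Hence $\chi\cdot(|\psi|*\mu)$ is admissible whenever $\psi$ is an $L^1$-normalized Schwartz bump adapted to a rectangle with sides $\gtrsim1/R$.

Choose a real Schwartz function $\varphi$ whose Fourier transform is compactly supported and equals $1$ near $0$. Put $\varphi_R=R^2\varphi(R\,\cdot)$, $\mu_R=\chi\cdot(\varphi_R*\mu)$ and $h_R=\mu_{2R}-\mu_R$. Then
\[
F[\mu_{2R},\mu_{2R}](g)-F[\mu_R,\mu_R](g)=F[\mu_{2R},h_R](g)+F[\mu_R,h_R](g^{-1}).
\]
It therefore suffices to show that $\|F[f,h_R]\|_{L^{k+1}(K)}$ decays like a power of $R$ for admissible $f$, and then to sum over dyadic $R$.

The argument of \cite{McDonald} in effect combines an $L^2$ bound with an $L^\infty$ bound. We start instead from an $L^4$ bound. Lemma \ref{product} reduces it to an estimate for $\varrho(\pi)$, which is an oscillatory integral. When this integral is degenerate, only a small range of frequencies of $h_R$ contributes, and the ball condition controls it. Otherwise curvature gives a gain with exponent $1/3$. The two effects balance at $\eta=1/3$, that is, at $k=3$.

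Fix a small $\e>0$ and let $\omega\sim R^{-\e}$ be a negative power of $2$. We write $U\lessapprox V$ for $U\le C_\e R^{C\e}V$, with $C$ absolute. A quantity is \emph{negligible} if it is $O(R^{-n})$ for an $n$ that we can take as large as we wish. We may assume that $R$ is large.

\subsection{Proof of main theorem}

We need two lemmas, which are proved in Section \ref{lemmas}. The first is used only when $k=2$.

\begin{lem}\label{L2}
If $f$ is admissible, then $\|F[f,h_R]\|_{L^2(K)}^2\lesssim R^{2\eta-1}$.
\end{lem}

\begin{lem}\label{spectral}
For $j=0,1$, let $h_j$ be supported where $|u|\le2$ and $|\theta-j|\le\omega$. Suppose that
\begin{equation}\label{packet}
\big|\partial^\alpha\big(e^{i(\lambda_ju+\xi_j\theta)}h_j\big)\big|\lesssim_\alpha R\,(\omega N)^{|\alpha|}\quad\text{for all }\alpha,
\end{equation}
where $N=|\lambda_0|+|\xi_0|$ satisfies $R^{1/2}\lesssim N\lesssim R$. Suppose also that one of the following holds:
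\begin{enumerate}
\item[(I)] $(\lambda_1,\xi_1)=(\lambda_0,\xi_0)$ and $|\xi_0|\le\frac34|\lambda_0|$;
\item[(II)] $(\lambda_1,\xi_1)=-(\lambda_0,\xi_0)$ and $|\lambda_0|\le\frac34|\xi_0|$.
\end{enumerate}
Then the quantity \eqref{rho} satisfies
\[
\sup_\pi\varrho(\pi)\lessapprox N^{-1}\|h_0\|_2^2\,\|h_1\|_1\sup_{1\le r\le N}\sup_x\ r^{5/3}\!\int_{B(x,1/r)}|h_1|\ +\ R^{-100}.
\]
\end{lem}

They lead to the central estimate.

\begin{prop}\label{L4}
Let $\gamma=3\eta-1$. If $f$ is admissible, then $\|F[f,h_R]\|_{L^4(K)}^4\lessapprox R^{\gamma}+R^{5\gamma/3}$.
\end{prop}

\begin{proof}
\emph{Step 1: frequency boxes.} The Fourier transform of $\varphi_{2R}-\varphi_R$ is supported at distance $\sim R$ from the origin. Split it smoothly into $O(\omega^{-2}\log R)$ pieces. Each piece is adapted to a box with center $-(\lambda,\xi)$ and sides $\omega(|\lambda|+R^{1/2})$ and $\omega R$, where $|\lambda|+|\xi|\sim R$. It suffices to treat the part $h$ of $h_R$ that comes from one box. This function is admissible, and
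\begin{equation}\label{derivs}
\big|\partial_u^a\partial_\theta^b\big(e^{i(\lambda u+\xi\theta)}h\big)\big|\lesssim R^\eta\big(\omega(|\lambda|+R^{1/2})\big)^a(\omega R)^b .
\end{equation}

\emph{Step 2: angular separation.} We use the broad--narrow argument of Bourgain and Guth \cite{BG}. Take a smooth partition of unity $\chi_J(\theta)$ indexed by the dyadic intervals $J$ of a fixed length $\ell_0\sim R^{-1/2}$, with $\chi_J$ supported in $2J$. For a dyadic interval $I$ with $|I|\ge\ell_0$, put $h_I=h\sum_{J\subset I}\chi_J$ and $F_I=F[f,h_I]$.

Fix $g$ and start with $I=[0,8]$. As long as $|I|\ge\omega^{-2}\ell_0$, split $I$ into $\omega^{-1}$ children. Call a child $I'$ significant if $|F_{I'}(g)|\ge\frac\omega2|F_I(g)|$. If at most $20$ children are significant, one of them has $|F_{I'}(g)|\ge|F_I(g)|/40$, and we replace $I$ by it. This happens $O(1/\e)$ times.

Otherwise, choose seven significant children whose centers are at least $3\omega|I|$ apart. Among any seven real numbers, some two are at distance at most $\frac12|\lambda/\xi|$ or at least $2|\lambda/\xi|$. Take two such children. Split each into $\omega^{-1}$ equal intervals, and keep the interval on which $|F_{\bullet}(g)|$ is largest. This changes the distance between the centers by a factor in $[\frac23,\frac43]$. We obtain intervals $I_0,I_1$ of equal length, with centers $\theta_*$ and $\theta_*+\ell$, such that
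\begin{equation}\label{pair}
\ell_0\le|I_j|,\qquad\omega^2\ell\le|I_j|\le\omega\ell,\qquad\text{and}\quad\ell|\xi|\le\tfrac34|\lambda|\ \text{ or }\ |\lambda|\le\tfrac34\ell|\xi| .
\end{equation}
We have shown that, pointwise on $G$,
\begin{equation}\label{bn}
|F[f,h]|^4\lessapprox\sum_I|F_I|^4+\sum_{(I_0,I_1)}|F_{I_0}F_{I_1}|^2 .
\end{equation}
The first sum is over the dyadic intervals of a single length $\lessapprox R^{-1/2}$. The second is over the pairs of dyadic intervals of equal length satisfying \eqref{pair}.

For the first sum, \eqref{rect} gives $\|F_I\|_\infty\le\|f\|_\infty\|h_I\|_1\lessapprox R^{\eta-(1-\eta)/2}=R^{\gamma/2}$. Also $\int_K|f(gx)|\,dg\lesssim\|f\|_1$ for $x\in Q$, since $g\mapsto gx$ is a submersion. Thus $\|F_I\|_{L^1(K)}\lesssim\|h_I\|_1$. The first sum contributes $\lessapprox R^{3\gamma/2}\le R^\gamma+R^{5\gamma/3}$.

\emph{Step 3: rescaling.} Fix a pair satisfying \eqref{pair}. Let $L$ be the linear map $(u,\theta)\mapsto(u,\theta_*+\ell\theta)$, which has determinant $\ell$. Put $\tilde f=\ell^{1/2}f\circ L$ and $h_j=\ell^{1/2}h_{I_j}\circ L$. Then $F_{I_j}(g)=F[\tilde f,h_j](L^{-1}gL)$, and conjugation by $L$ preserves Haar measure.

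By \eqref{derivs}, both $h_j$ satisfy \eqref{packet} with frequency $(\lambda,\ell\xi)$ and
\[
N=|\lambda|+\ell|\xi|\gtrsim R\ell\gtrsim R^{1/2}.
\]
Under the first alternative in \eqref{pair} we are in case (I) of Lemma \ref{spectral}. Under the second, we replace $F[\tilde f,h_1]$ by its complex conjugate. This conjugates $\tilde f$ and $h_1$ and puts us in case (II).

From \eqref{rect} we get $\|h_1\|_1\lesssim\ell^{1/2-\eta}$ and $\int_{B(x,1/r)}|h_1|\lesssim\ell^{1/2-\eta}r^{\eta-2}$. We also get
\[
\iint_{|x\wedge x'|\le C}|\tilde f(x)\tilde f(x')|^2=\iint_{|x\wedge x'|\le C\ell}|f(x)f(x')|^2\lesssim R^{2\eta}\ell^{1-\eta}.
\]
Lemmas \ref{product} and \ref{spectral} now give, up to a term $O(R^{-90})$,
\begin{align*}
\|F_{I_0}F_{I_1}\|_2^2&\lessapprox N^{-1}\big(1+N^{\eta-1/3}\big)\,\ell^{2-3\eta}R^{2\eta}\,\|h_{I_0}\|_2^2\\
&\lesssim(R/\ell)^{\gamma}\big(1+(R\ell)^{\gamma/3}\big)\,R^{-\eta}\|h_{I_0}\|_2^2 .
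\end{align*}
Since $R^{-1/2}\lesssim\ell\lesssim1$, the factor $(R/\ell)^{\gamma}(1+(R\ell)^{\gamma/3})$ is $O(R^\gamma)$ if $\gamma\le0$ and $O(R^{5\gamma/3})$ if $\gamma>0$. There are $O(\log R)$ possible lengths, and each $I_0$ has $O(\omega^{-2})$ partners. So the sum of $\|h_{I_0}\|_2^2$ over all pairs is $\lessapprox\|h\|_2^2\lesssim R^\eta$. This bounds the second sum in \eqref{bn}.
\end{proof}

We can now prove \eqref{goal}. Let $F=F[f,h_R]$ with $f$ admissible, so that $\|F\|_\infty\le\|f\|_\infty\|h_R\|_1\lesssim R^\eta$. If $k\ge3$ and $\eta<1/k$, then $\gamma<0$ and
\[
\int_K|F|^{k+1}\le\|F\|_\infty^{k-3}\int_K|F|^4\lessapprox R^{k\eta-1}.
\]
If $k=2$ and $\frac13\le\eta<\frac8{21}$, then $\gamma\ge0$, and Lemma \ref{L2} gives
\[
\int_K|F|^3\le\|F\|_{L^2(K)}\|F\|_{L^4(K)}^2\lessapprox R^{(2\eta-1)/2+5\gamma/6}=R^{(21\eta-8)/6}.
\]
Both exponents are negative. Taking $\e$ small proves \eqref{goal}, and hence Theorem \ref{main}.

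\subsection{Two oscillatory integral estimates}

The first estimate is H\"ormander's $L^2$ theorem \cite{Hormander} with auxiliary variables, as in \cite{AF}. We include the short proof.

\begin{lem}\label{hormander}
Let $x,x'\in\R^n$ and $y\in\R^l$, with $l\ge0$. Let $a(x,x',y)$ be smooth and compactly supported, and let $\psi$ be smooth and real. Suppose that
\[
\left|\det\begin{pmatrix}\psi_{xx'}&\psi_{xy}\\ \psi_{yx'}&\psi_{yy}\end{pmatrix}\right|\gtrsim1
\]
on the support of $a$. Then the operator $S$ with kernel $\int e^{i\Lambda\psi}a\,dy$ has $L^2$ norm $O(\Lambda^{-(n+l)/2})$ for $\Lambda>0$. The bound is uniform when $a$ and $\psi$ range over bounded sets in $C^\infty$, with the supports in a fixed ball.
\end{lem}

\begin{proof}
We may assume that $a$ has small support. The kernel of $SS^*$ at $(x,\tilde x)$ is an integral in $(x',y,\tilde y)$ with phase $\psi(x,x',y)-\psi(\tilde x,x',\tilde y)$. By hypothesis, its gradient in the directions $\partial_{x'}$ and $\partial_y+\partial_{\tilde y}$ has size $\sim|x-\tilde x|+|y-\tilde y|$. Its higher derivatives in these directions obey the same upper bound. Integration by parts bounds the kernel by $\int(1+\Lambda|x-\tilde x|+\Lambda|y'|)^{-n-l-1}dy'$. Schur's test finishes the proof.
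\end{proof}

The second estimate concerns the kernel
\[
\mathcal K(y,\theta_0,\theta_1)=|1-y\theta_0|^{-\frac12+im_0}\,|1-y\theta_1|^{-\frac12+im_1}\,|\theta_0-\theta_1|^{-\frac12+im}.
\]
This is the kernel of the invariant trilinear form on principal series representations, whose asymptotics were studied by Bernstein and Reznikov \cite{BR}. The differencing argument below follows the treatment of trilinear oscillatory integrals by Li \cite{Li}; see also \cite{Christ}.

\begin{lem}\label{trilinear}
Let $1\le r\lesssim N$ and $|m_0|,|m_1|,|m_0+m_1+m|\sim N$. Suppose that $|m|\le r$, and that $|m|\ge r/2$ unless $r=1$. Let $b_0,b_1$ be supported in intervals of length at most $c$, at distance $\sim1$ from each other and $O(1)$ from the origin. If $c$ is small in terms of the implicit constants, then
\[
\int_{|y|\le cr/N}\left|\iint b_0(\theta_0)b_1(\theta_1)\,\mathcal K\,d\theta_0\,d\theta_1\right|^2dy\lesssim N^{-1}r^{-1/3}\|b_0\|_2^2\|b_1\|_2^2 .
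\]
\end{lem}

\begin{proof}
Normalize $\|b_j\|_2=1$. Put $\rho=r/N$, $\alpha_j=m_j/N$ and $\beta=m/r$, and replace $y$ by $\rho y$. It suffices to prove
\begin{equation}\label{square}
\int\left|\iint b_0b_1\,a\,e^{ir\phi}\,d\theta_0\,d\theta_1\right|^2dy\lesssim r^{-4/3},\qquad
\phi=\sum_{j}\frac{\alpha_j}\rho\log(1-\rho y\theta_j)+\beta\log|\theta_0-\theta_1| .
\end{equation}
Here $a$ is a smooth amplitude supported where $|y|\le2c$ and each $\theta_j$ is within $c$ of its interval. The functions $a$ and $\phi$ range over bounded sets in $C^\infty$.

Expand the square, with $b_j$ evaluated at $\theta_j+\delta_j$ and $\overline{b_j}$ at $\theta_j$. Use a smooth partition of unity in $\delta_0$ to separate the region $|\delta_0|\lesssim r^{-1/3}$ from the dyadic regions $|\delta_0|\sim d$, where $r^{-1/3}\lesssim d\lesssim c$.

Since $|\phi_{y\theta_1}|\sim1$, Lemma \ref{hormander} with $l=0$ shows that $\int b_1ae^{ir\phi}d\theta_1$ has norm $O(r^{-1/2})$ in $L^2(dy)$, for each fixed $\theta_0$. So the first region contributes
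\[
\lesssim r^{-1}\iint_{|\delta_0|\lesssim r^{-1/3}}|b_0(\theta_0+\delta_0)b_0(\theta_0)|\,d\theta_0\,d\delta_0\lesssim r^{-4/3}.
\]
This settles the case $r=1$. From now on $|\beta|\sim1$.

In a dyadic region the phase is $r(\phi(y,\theta+\delta)-\phi(y,\theta))$. Its first $y$-derivative is $-r(\alpha_0\delta_0+\alpha_1\delta_1+O(c|\delta|))$, and its higher $y$-derivatives are $O(r|\delta|)$. Note that $r|\delta|\gtrsim r^{2/3}$. Integrating by parts in $y$, we may insert a smooth cutoff in $\delta/d$ to the set $|\alpha_0\delta_0+\alpha_1\delta_1|\lesssim cd$, with an error $O(r^{-10})$.

Now replace $\delta$ by $d\delta$. What remains is $d^2$ times a bilinear form in the functions
\[
W_j(\theta_j,\delta_j)=b_j(\theta_j+d\delta_j)\overline{b_j(\theta_j)},\qquad\|W_j\|_2=d^{-1/2}.
\]
Its kernel is as in Lemma \ref{hormander}, with $x=(\theta_0,\delta_0)$, $x'=(\theta_1,\delta_1)$, $\Lambda=rd$ and
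\[
\psi=d^{-1}\big(\phi(y,\theta+d\delta)-\phi(y,\theta)\big).
\]
Up to an error $O(c)$ in $C^2$, this phase equals
\[
-\sum_j\frac{\alpha_j\delta_jy}{1-\rho y\theta_j}+\frac{\beta(\delta_0-\delta_1)}z,\qquad z=\theta_0-\theta_1 .
\]
When $y=0$ and $\alpha_0\delta_0+\alpha_1\delta_1=0$, the determinant of Lemma \ref{hormander} for the last function is
\[
\det\begin{pmatrix}-2\beta(\delta_0-\delta_1)z^{-3}&\beta z^{-2}&0\\ \beta z^{-2}&0&-\alpha_0\\0&-\alpha_1&-2\rho\alpha_0\delta_0z\end{pmatrix}
=\frac{2\beta\alpha_0\delta_0}{z^3}\,(\alpha_0+\alpha_1+\rho\beta).
\]
This has size $\sim1$, because $\alpha_0+\alpha_1+\rho\beta=(m_0+m_1+m)/N$. For small $c$, the determinant for $\psi$ therefore has size $\sim1$ on the whole support. The dyadic region contributes $\lesssim d^2(rd)^{-3/2}d^{-1}=r^{-3/2}d^{-1/2}$. Summing over $d\gtrsim r^{-1/3}$ gives \eqref{square}.
\end{proof}

\subsection{Proofs of Lemmas \ref{L2} and \ref{spectral}}\label{lemmas}

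\begin{proof}[Proof of Lemma \ref{L2}]
We claim that for smooth $w$ supported in $Q$,
\begin{equation}\label{borel}
\|F[f,Xw]\|_{L^2(K)}^2\lesssim\|f\|_2^2\,\|w\|_2\,\|Xw\|_2 .
\end{equation}
Let $b_{v,t}\in G$ be the map $(u,\theta)\mapsto(u+v,e^{-2v}(\theta+t))$. For a function $\phi$ on the right half plane, put $E_\phi(\xi)=\int|\hat\phi(u,\xi)|^2e^{2u}du$, where the Fourier transform is taken in $\theta$ alone. Fix $g_0\in G$ and $|v|\le1$. Plancherel's theorem in $t$ and Cauchy--Schwarz in $u$ give
\[
\int|F[f,Xw](g_0b_{v,t})|^2\,dt\lesssim\int E_{f\circ g_0}(e^{2v}\xi)\,E_{Xw}(\xi)\,d\xi .
\]
The integral of the right side over $|v|\le1$ is
\[
\lesssim\|f\|_2^2\int E_{Xw}(\xi)\,\frac{d\xi}{|\xi|}\lesssim\|f\|_2^2\|w\|_2\|Xw\|_2 .
\]
Integrating over $g_0$ in a large compact set proves \eqref{borel}. Interchanging $x_1$ and $x_2$ gives the same estimate with $Y$ in place of $X$.

The kernel $\varphi_{2R}-\varphi_R$ is $R^{-1}$ times the divergence of an $L^1$-normalized Schwartz vector field at scale $1/R$. By \eqref{coords}, $X$ and $Y$ span the tangent space at every point of $Q$. Hence $h_R=Xw_1+Yw_2+w_3$, where the $w_j$ are supported in $Q$ and satisfy $\|w_j\|_2\lesssim R^{\eta/2-1}$ and $\|\nabla w_j\|_2\lesssim R^{\eta/2}$. Apply \eqref{borel} to the first two terms and Cauchy--Schwarz to the third.
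\end{proof}

\begin{proof}[Proof of Lemma \ref{spectral}]
\emph{Step 1: locating the spectrum.} Left translation of $B_t$ corresponds to the diagonal action of $G$ on $B=h_0(x)h_1(x')$. So $\Omega$ acts on $B$ through the sums of the vector fields \eqref{coords} in $x=(u_0,\theta_0)$ and $x'=(u_1,\theta_1)$, and $\pi(\Omega B_t)=\Omega_\pi\pi(B_t)$. At $(\theta_0,\theta_1)=(0,1)$ and at the frequencies in \eqref{packet}, its principal symbol is
\[
\kappa_0^2:=(\lambda_0+\lambda_1-2\xi_1)^2+4(\xi_0+\xi_1)(\lambda_1-\xi_1)=
\begin{cases}4(\lambda_0^2-\xi_0^2)&\text{in case (I)},\\4\xi_0^2&\text{in case (II)}.\end{cases}
\]
Thus $\kappa_0$ is real and $|\kappa_0|\sim N$. In case (I) we give it the sign of $\lambda_0$.

On the support of $B$ the symbol equals $\kappa_0^2+O(\omega N^2)$. By \eqref{packet}, and since $\omega^2N\ge1$,
\[
\|(\Omega-\kappa_0^2)^nB\|_\infty\lesssim_nR^2(\omega N^2)^n .
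\]
The operator norm of $\pi(B_t)$ is at most $\|B_t\|_1$, and likewise for $(\Omega-\kappa_0^2)^nB_t$. It follows that $\varrho(\pi)$ is negligible unless $|\Omega_\pi-\kappa_0^2|\le\omega^{1/2}N^2$. By Theorem \ref{plancherel}, we may therefore assume that $\pi=\pi_\kappa^\pm$ with $\kappa=\kappa_0+O(\omega^{1/2}N)$.

\emph{Step 2: the kernel of $\pi(B_t)$.} Let $(x,x')=(ge_1,tge_2)$ and $z=(y,1)$. Put
\[
p=x\wedge z=e^{u_0}(1-y\theta_0),\qquad q=z\wedge x'=-e^{u_1}(1-y\theta_1),\qquad w=\frac q{tp}.
\]
Then $g^{-1}z=(q/t,p)$, so $v(g^{-1}z)=|p|^{-1+i\kappa}v(w,1)$, with an extra factor $\operatorname{sgn}p$ in the odd case. Hence $\pi(B_t)$ has a kernel $k_t(y,w)$, characterized in the even case by
\[
\iint k_t(y,w)\,\phi(t,w)\,t\,dt\,dw=\iint h_0(x)h_1(x')\,|p|^{-1+i\kappa}\phi(t,w)\,dx\,dx'
\]
for test functions $\phi$. The operator norm is at most the $L^2$ norm of the kernel. We compute that norm by the Mellin--Plancherel theorem in $t$ and $w$, which amounts to taking $\phi=t^{-1+ia}|w|^{-1/2+ib}$, with or without a factor $\operatorname{sgn}w$. Setting $m_1=b$, $m_0=\kappa-b$ and $m=a-b$, we find that $\varrho(\pi)$ is bounded by a constant times a sum of two integrals of the form
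\begin{equation}\label{T}
\iiint|T|^2\,dy\,dm_0\,dm,\qquad T=\iint h_0(x)h_1(x')\,|p|^{-\frac12+im_0}|q|^{-\frac12+im_1}t^{-\frac12+im}\,dx\,dx' .
\end{equation}
We have suppressed possible factors $\operatorname{sgn}p$ and $\operatorname{sgn}q$. They are constant in each variable in which we integrate by parts in Step 3, and constant altogether in Steps 4 and 5. In coordinates,
\[
T=\iint b_0(\theta_0)b_1(\theta_1)\,\mathcal K\,d\theta_0\,d\theta_1,\qquad b_j(\theta)=\int h_j(u,\theta)\,e^{(1+i(m_j+m))u}\,du .
\]

\emph{Step 3: removing non-stationary regions.} The integral of $|\mathcal K|$ over the supports is $O((1+|y|)^{-1})$, which is square integrable in $y$. Integrating by parts in $u$, we may restrict \eqref{T}, with negligible error, to the region
\[
m_j+m=\lambda_j+O(\omega^{1/2}N),\qquad j=0,1 .
\]
Since $m_0+m_1=\kappa$, the triple $(m_0,m_1,m)$ is then within $O(\omega^{1/2}N)$ of
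\[
\big(\tfrac{\kappa_0}2,\ \tfrac{\kappa_0}2,\ \lambda_0-\tfrac{\kappa_0}2\big)\ \text{ in case (I)},\qquad
\big(\tfrac{\kappa_0}2+\lambda_0,\ \tfrac{\kappa_0}2-\lambda_0,\ -\tfrac{\kappa_0}2\big)\ \text{ in case (II)}.
\]
In both cases
\begin{equation}\label{sizes}
|m_0|,\ |m_1|,\ |m_0+m_1+m|\sim N,\qquad|m|\lesssim N .
\end{equation}

Let $C$ be a large constant, and include the oscillation $e^{-i\xi_j\theta_j}$ of $b_j$ in the phase of $T$. If $|y|\ge C$, the $\theta_1$-derivative of the phase is
\[
-\xi_1+\frac{m_1}{\theta_1-1/y}+\frac m{\theta_1-\theta_0}=\lambda_1-\xi_1+O(N/C).
\]
If $|y-1|\le1/C$, the $\theta_0$-derivative is likewise $-\lambda_0-\xi_0+O(N/C)$. Both have size $\sim N$, by (I) or (II). Each integration by parts gains a factor $\omega$, so these values of $y$ contribute negligibly. Let $\mathcal R$ be the remaining set of $(y,m_0,m)$. On $\mathcal R$, the quantities $|p|,|q|,t$ are $\sim1$ on a fixed neighborhood of the supports.

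\emph{Step 4: one tile.} Split $\mathcal R$ into the $O(\log R)$ parts $r/2<|m|\le r$, for dyadic $2\le r\lesssim N$, and the part $|m|\le r=1$. Fix $r$. Tile the $(y,m_0)$-plane by rectangles $\tau$ of size $(cr/N)\times r$. Let $\mathcal R_\tau$ be the piece of the chosen part lying over $\tau$. For each nonempty piece, pick a point $(y_\tau,m_\tau)\in\tau$ over which it lies.

We claim that for any $h_0',h_1'$ supported where $|u|\le3$ and $|\theta-j|\le2\omega$, the corresponding integral $T[h_0',h_1']$ satisfies
\begin{equation}\label{tile}
\int_{\mathcal R_\tau}|T[h_0',h_1']|^2\lesssim N^{-1}r^{-1/3}\|h_0'\|_2^2\|h_1'\|_2^2 .
\end{equation}
To see this, substitute $\vartheta_j=\theta_j/(1-y_\tau\theta_j)$. Then
\[
1-y\theta_j=\frac{1-(y-y_\tau)\vartheta_j}{1+y_\tau\vartheta_j},\qquad\theta_1-\theta_0=\frac{\vartheta_1-\vartheta_0}{(1+y_\tau\vartheta_0)(1+y_\tau\vartheta_1)} .
\]
The denominators are independent of $y$ and have size $\sim1$, so they can be absorbed into the $b_j$. By \eqref{sizes}, Lemma \ref{trilinear} bounds the $y$-integral by $N^{-1}r^{-1/3}\|b_0\|_2^2\|b_1\|_2^2$. The map $(m_0,m)\mapsto(m_0+m,m_1+m)$ is affine with Jacobian $2$. Plancherel's theorem in $u$ now gives \eqref{tile}.

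\emph{Step 5: summing over tiles.} Let $z_\tau=(y_\tau,1)$, and define
\[
\zeta_{0,\tau}(x)=|x\wedge z_\tau|^{im_\tau},\qquad\zeta_{1,\tau}(x)=|x\wedge z_\tau|^{i(\kappa-m_\tau)} .
\]
On $\mathcal R_\tau$, the kernel of $T$ in \eqref{T} is $\zeta_{0,\tau}(x)\zeta_{1,\tau}(x')$ times a function whose derivatives of order $n$ in $(x,x')$ are $O(r^n)$. Let $\phi$ be smooth and supported in the unit ball, with integral $1$ and with vanishing moments up to a high order. Let $\phi_{r/\omega}$ be its $L^1$-normalized dilate at scale $\omega/r$. By Taylor's theorem, $T$ changes negligibly on $\mathcal R_\tau$ when $h_j$ is replaced by
\[
h_{j,\tau}=\overline{\zeta_{j,\tau}}\cdot\big(\phi_{r/\omega}*(\zeta_{j,\tau}h_j)\big).
\]
We bound the two new functions differently. First,
\begin{equation}\label{one}
\|h_{1,\tau}\|_2^2\le\|h_{1,\tau}\|_1\|h_{1,\tau}\|_\infty\lessapprox\|h_1\|_1\,r^2\sup_x\int_{B(x,1/r)}|h_1| .
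\end{equation}
Second, we claim that
\begin{equation}\label{zero}
\sum_\tau\|h_{0,\tau}\|_2^2\lessapprox\|h_0\|_2^2 .
\end{equation}
The phase of $\zeta_{0,\tau}$ has gradient $m_\tau\,(1,\,-y_\tau/(1-y_\tau\theta))$, and $|m_\tau|\sim N$. Suppose that $\tau$ and $\tau'$ are $D$ tiles apart, with $D$ larger than a constant. Near the support of $h_0$, the phase of $\zeta_{0,\tau}\overline{\zeta_{0,\tau'}}$ then has gradient of size $\sim rD$ and higher derivatives $O(rD)$. So its integral against a bump on a ball of radius $c/r$ is $O(r^{-2}D^{-3})$. By duality and Schur's test,
\[
\sum_\tau\Big|\int\zeta_{0,\tau}\,\psi\Big|^2\lesssim r^{-2}\|\psi\|_2^2
\]
for every $\psi$ supported in the concentric ball of half that radius. Apply this with $\psi=\phi_{r/\omega}(x-\cdot)\,h_0$ and integrate in $x$. Since $\|\phi_{r/\omega}\|_2^2\sim(r/\omega)^2$, we obtain \eqref{zero}.

Finally, apply \eqref{tile} to $h_{0,\tau}$ and $h_{1,\tau}$. Sum over $\tau$ using \eqref{one} and \eqref{zero}, and then sum over $r$. This proves the lemma.
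\end{proof}

\section{Proof of Theorem \ref{sharp}}

For $S\subset\N$, let $C(S)=\{\sum_{j\in S}a_j2^{-j}:a_j\in\{0,1\}\}$. This set is compact, and
\begin{equation}\label{digits}
\dim\big(C(S)\times C(S')\big)=\liminf_{n\to\infty}\frac{|S\cap[1,n]|+|S'\cap[1,n]|}n .
\end{equation}
The upper bound follows by counting dyadic squares. The lower bound follows from the mass distribution principle, applied to the measure under which the digits are independent and uniform. Throughout, $n_i=(i+k+10)!$ for $i\ge1$.

\medskip
\emph{The case $k\ge2$.} McDonald's example is nearly invariant under a set of rotations. We use a larger set of symmetries, taken from the upper triangular group. Let $S$ be the complement in $\N$ of the intervals $((k-1)n_i-i,\ kn_i]$, and put
\[
E=\{(a,e^b):a\in[0,1],\ b\in C(S)\}.
\]
By \eqref{digits}, $\dim E=2-\frac1k$. Fix $i$, and let $\delta=2^{-kn_i}$ and $M=2^{(k-1)n_i-i}$. Then $C(S)\subset M^{-1}\Z+[0,\delta]$.

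Given points $x^j=(a_j,e^{b_j})$ of $E$, apply the matrix
\[
\begin{pmatrix}e^{b_1}&-a_1\\0&e^{-b_1}\end{pmatrix}\in G .
\]
It sends $x^1$ to $(0,1)$. It sends each other $x^j$ to a bounded point with second coordinate $e^{b_j-b_1}$, where $b_j-b_1\in M^{-1}\Z+[-\delta,\delta]$. These points lie in a fixed union of $O(M/\delta)$ squares of side $\delta$. Hence $\mathcal A_k(E)$ is covered by $O((M/\delta)^k)$ balls of radius $O(\delta)$. Since
\[
(M/\delta)^k\,\delta^{2k-1}=2^{-ki}\longrightarrow0,
\]
the set $\mathcal A_k(E)$ has $(2k-1)$-dimensional Hausdorff measure zero. Therefore $\mathcal L_{2k-1}(\mathcal A_k(E))=0$.

\medskip
\emph{The case $k=1$.} The example consists of thin sectors in rational directions, each carrying a lattice in the coordinates $(u,\theta)$. It resembles the train track examples of \cite{KT,GIOW}. Let $S$ be the complement of the intervals $(6n_i-i,\ 8n_i]$. Let $S'$ be the complement of the intervals $(n_i,\ 4n_i]$ and $(7n_i-i,\ 8n_i]$. Put
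\[
E=\{e^u(1,\theta):u\in C(S),\ \theta\in C(S')\}.
\]
At $n=n_i,\,4n_i,\,6n_i,\,7n_i,\,8n_i$, the numerator in \eqref{digits} equals $2n_i,\,5n_i,\,9n_i,\,10n_i,\,10n_i$, up to $o(n_i)$. It is linear between these values up to the same error, and it has slope $2$ on $[8n_i,n_{i+1}]$. Hence $\dim E=5/4$.

Fix $i$, and let $\delta=2^{-8n_i}$, $P=2^{n_i}$ and $M=2^{6n_i-i}$. Every $u\in C(S)$ lies in $M^{-1}\Z+[0,\delta]$. Every $\theta\in C(S')$ has the form
\[
\theta=\frac jP+\frac l{PM}+O(\delta),\qquad j,l\in\Z,\quad0\le\frac l{PM}\le\delta^{1/2}.
\]
Fix $c>0$, and consider $x,x'\in E$ with $\theta'-\theta\ge c$. For large $i$,
\[
\theta'-\theta=\frac JP+\frac L{PM}+O(\delta),\qquad J,L\in\Z,\quad\frac{cP}2\le J\le P,\quad\frac{|L|}{PM}\le\delta^{1/2}.
\]
By \eqref{coords} and Taylor's theorem,
\[
\log(x\wedge x')=u+u'+\log\frac JP+\frac L{JM}+O_c(\delta)\ \in\ \log\frac JP+\frac1{JM}\Z+O_c(\delta).
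\]
These logarithms lie in a bounded interval depending on $c$. They are therefore covered by $O_c(P^2M)$ intervals of length $O_c(\delta)$, whose total length is $O_c(2^{-i})$. Letting $i\to\infty$ shows that the areas with $\theta'-\theta\ge c$ form a null set. Letting $c\to0$ and using antisymmetry, we conclude that $\mathcal L_1(\mathcal A_1(E))=0$. \qed

\end{document}
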